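\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Envy and Subsidy under Rank-Separable Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much money is needed to divide indivisible items without envy, when no single item changes the value of a bundle by more than one dollar. Our agents have {\em rank-separable} valuations: each agent ranks the items, and her $t$-th best item contributes an amount that depends on both the item and $t$. Additive valuations with a capacity are of this form, as are all nonnegative weighted sums of order statistics, including ones with complements.

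In 2020, Brustle et al.\ proved that a subsidy of one dollar per agent suffices for additive goods. For monotone valuations and $n$ agents the best known bound is $O(\log n)$ per agent, and it is open whether one dollar suffices. We prove that it does for all monotone rank-separable valuations, even if every agent has her own hard limit on the number of goods she may receive. The bound is tight. The allocation is also envy free up to one good, and it is found in polynomial time.

We obtain the same tight bound for chores, and a bound of three dollars when marginal values may have either sign. The question for arbitrary monotone valuations remains open.
\end{abstract}

\section{Introduction}

A set of indivisible items is to be divided among $n$ agents. All items must be given out, and an outside party may pay each agent a {\em subsidy}. The outcome is envy free if no agent prefers the bundle and subsidy of another agent to her own. Values are scaled so that adding an item to a bundle changes its value by at most one dollar. We ask how large the subsidies have to be.

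The simplest example is a single good that everyone values at one dollar. Each of the $n-1$ agents who do not get it must be paid a dollar. If there is at most one item per agent, prices that remove envy come from the classical assignment market \cite{ShapleyShubik,Maskin}. Halpern and Shah \cite{HS} began the study of subsidies for any number of goods. Brustle, Dippel, Narayan, Suzuki and Vetta \cite{Brustle} showed that for additive valuations the single good is the worst case: one dollar per agent always suffices. The same holds for additive chores \cite{WZZ} and for additive mixtures of goods and chores \cite{LMS}.

Much less is known without additivity. The one dollar bound has been proved when all marginal values are $0$ or $1$ \cite{Goko,Barman}, for the corresponding chores \cite{SS}, and when each good is of interest to only two agents \cite{Li}. For general monotone valuations the subsidy per agent has been reduced from $2(n-1)$ \cite{Brustle} to $n-3/2$ \cite{Kawase} and then to $O(\sqrt{n\log n})$ \cite{DF,DS}. Most recently Dupr\'e la Tour, Mackenzie and Suzuki \cite{DMS} obtained $2+5\log_2 n$. They note that no monotone instance is known to need more than one dollar. To our knowledge, no absolute constant was known even for $k$-demand agents, who value a bundle at the sum of its $k$ best goods. (Subsidies for such agents have been studied in an online model \cite{KMNP}.)

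We settle the one dollar question for a class that contains the $k$-demand valuations and many others. An agent with a {\em rank-separable} valuation has her own ranking of the items. She sorts a bundle by this ranking and adds up one term for each position. The term for a position may be any function of the item there that respects her ranking. Nothing is assumed about how the terms for different positions compare, so items may be substitutes, complements, or both.

We also allow hard capacities: agent $i$ may receive at most $U_i$ goods. She may then be unable to hold the bundle of another agent. Following Cohen, Feldman, Fiat, Kaplan and Olonetsky \cite{CFFKO} and Dror, Feldman and Segal-Halevi \cite{DFS}, she evaluates such a bundle by the best part of it that she can hold.

Our results are as follows. All of them hold for any number of agents and come with polynomial time algorithms.

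\begin{enumerate}
\item For goods with rank-separable valuations and arbitrary capacities, one dollar per agent suffices, and the allocation is envy free up to one good. Without capacities the best previous bound for this class was the logarithmic bound of \cite{DMS}. (See Section \ref{sec:goods}.)
\item For chores with rank-separable costs, one dollar per agent suffices. This covers bottleneck costs and sums of the $k$ worst chores. The best previous bound we know of for this class is $O(\sqrt{n\log n})$ \cite{DS}. (See Section \ref{sec:chores}.)
\item For rank-separable valuations with marginal values of either sign, three dollars per agent suffice. The general bound of $O(\sqrt{n\log n})$ applies here only if $n$ is a prime power \cite{DF} or all bundle values have the same sign \cite{DS}. (See Section \ref{sec:signs}.)
\end{enumerate}

We do not resolve the question for all monotone valuations, nor for all gross substitutes. Section \ref{sec:limit} shows that our algorithm can fail on the latter.

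The algorithm is the iterated matching of Brustle et al.\ \cite{Brustle}, run on marginal values with a particular tie-breaking rule. For additive valuations, Lu, Mackenzie and Suzuki \cite{LMS} analyze it by a sum that telescopes over the rounds, and we use this idea too. Both analyses rest on writing the envy of $i$ for $j$ as a sum of one term per round. No such identity holds for us, because the order in which $j$ receives her items is unrelated to the order in which $i$ ranks them. It is therefore not clear in advance that any subsidies at all can remove the envy. We replace the identity by an inequality that uses the prices of the items left unsold in each round (Lemma \ref{lem:noenvy}). We then show that the telescoping sum comes to a single marginal value, with no assumption of diminishing returns (Lemma \ref{lem:shift}).

\section{Preliminaries} \label{sec:def}

Let $N=\{1,\ldots,n\}$ be the agents and let $M$ be a set of $m\ge 1$ items. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$. We write $S+g$ and $S-g$ for adding and removing an item. For $g\notin S$, the {\em marginal value} of $g$ is $v_i(g\mid S)=v_i(S+g)-v_i(S)$. An {\em allocation} is a partition $(A_1,\ldots,A_n)$ of $M$, whose parts may be empty.

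\begin{itemize}
\item An allocation with subsidies $p_1,\ldots,p_n\ge 0$ is {\em envy free} if for all $i,j$,
\[ v_i(A_i)+p_i\ \ge\ v_i(A_j)+p_j. \]
\item An allocation of goods is {\em envy free up to one good} (EF1) if for all $i,j$ with $A_j\ne\emptyset$ there is $g\in A_j$ with $v_i(A_i)\ge v_i(A_j-g)$.
\item Given integer {\em capacities} $0\le U_i\le m$, an allocation is {\em feasible} if $|A_i|\le U_i$ for all $i$. We assume $\sum_i U_i\ge m$, since otherwise none is feasible. With capacities, the two definitions above are applied to
\[ \hat v_i(S)=\max\{v_i(S') : S'\subseteq S,\ |S'|\le U_i\} \]
in place of $v_i$. The setting without capacities is the case $U_i=m$.
\end{itemize}

It is convenient to charge the agents first and convert the charges to subsidies afterwards.

\begin{observation} \label{obs:convert}
Suppose that $P_1,\ldots,P_n$ lie in an interval of length $L$, and that
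\begin{equation} \label{eq:goal}
v_i(A_i)-P_i\ \ge\ v_i(A_j)-P_j \qquad \mbox{for all } i,j.
\end{equation}
Then the subsidies $p_i=\max_j P_j-P_i$ are envy free, lie in $[0,L]$, and sum to at most $(n-1)L$.
\end{observation}

\smallskip
\noindent {\bf Rank-separable valuations:}
Fix a strict linear order $\succ$ on $M$, which we call a {\em ranking}. Let $S[t]$ be the $t$-th highest item of $S$. A valuation $v$ is {\em rank-separable} for $\succ$ if there are functions $f_1,\ldots,f_m:M\to\mathbb{R}$ such that
\begin{equation} \label{eq:def}
v(S)=\sum_{t=1}^{|S|} f_t(S[t]), \qquad \mbox{and} \qquad g\succ g' \ \Rightarrow\ f_t(g)\ge f_t(g') \mbox{ for every } t.
\end{equation}
Each agent $i$ has her own ranking $\succ_i$ and her own functions $f_{i,t}$. Our algorithms are given the rankings and may query the values of bundles.

In the first three examples below, $x(g)\ge 0$ is a score and $\succ$ orders the items by decreasing score.
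\begin{itemize}
\item {\em Additive and $k$-demand valuations.} Take $f_t=x$ for $t\le k$ and $f_t=0$ for $t>k$.
\item {\em Ordered weighted sums.} Take $f_t=w_t x$ for arbitrary weights $w_t\ge 0$. For instance, an agent who needs $k$ goods, and is limited by the weakest of them, has $v(S)=x(S[k])$ if $|S|\ge k$ and $v(S)=0$ otherwise. For $k\geq 2$ this valuation is in general not subadditive.
\item {\em Convex cost of use.} Let $v(S)=\max_{S'\subseteq S}\big(\sum_{g\in S'}x(g)-\phi(|S'|)\big)$, where $\phi$ is convex and $\phi(0)=0$. Take $f_t(g)=\max\{0,\ x(g)-\phi(t)+\phi(t-1)\}$.
\item {\em Quality tiers.} Let $v(S)=\sum_{Q}\phi_Q(|S\cap Q|)$, where $Q$ ranges over the initial segments of the ranking and each $\phi_Q$ is any nondecreasing function with $\phi_Q(0)=0$. Take $f_t(g)=\sum_{Q\ni g}\big(\phi_Q(t)-\phi_Q(t-1)\big)$.
\end{itemize}

\begin{observation} \label{obs:marginal}
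If $|S|=t-1$ and $g$ is ranked below every item of $S$, then $v(g\mid S)=f_t(g)$. Taking $g$ to be the lowest item of $M$, we see that if all marginal values of $v$ are nonnegative then so are all the functions $f_t$.
\end{observation}

\smallskip
\noindent {\bf Assignment prices:}
The one outside result that we need is linear programming duality for the assignment problem.

\begin{theorem}[see \cite{ShapleyShubik}] \label{thm:prices}
Consider $n$ agents, at least $n$ objects, and real weights $w_i(o)$. Let $\mu$ give each agent a distinct object so as to maximize $\sum_i w_i(\mu(i))$. Then there are prices $\pi(o)\ge 0$, equal to zero on all unassigned objects, such that
\[ w_i(\mu(i))-\pi(\mu(i))\ \ge\ w_i(o)-\pi(o) \qquad \mbox{for every agent $i$ and object $o$.} \]
Such an assignment and such prices can be computed in polynomial time.
\end{theorem}

\section{Goods: iterated matching with prices} \label{sec:goods}

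This section proves our main theorem. The allocation procedure and the first two lemmas make no assumption on the sign or size of marginal values, and we will reuse them in Sections \ref{sec:chores} and \ref{sec:signs}.

\begin{theorem} \label{thm:goods}
Suppose that every agent has a rank-separable valuation with marginal values in $[0,1]$, and that the capacities satisfy $\sum_i U_i\ge m$. Then there is a feasible EF1 allocation that is envy free with subsidies of at most $1$ per agent and at most $n-1$ in total. It can be computed in polynomial time.
\end{theorem}

We first absorb the capacities into the valuations. If $S'\subseteq S$, then $S'[t]$ is ranked no higher than $S[t]$. Since the $f_{i,t}$ are nonnegative, the maximum that defines $\hat v_i(S)$ is attained by the $\min\{U_i,|S|\}$ highest items of $S$. So $\hat v_i$ is rank-separable, with $f_{i,t}$ replaced by zero for $t>U_i$. Its marginal values lie in $[0,1]$: it is monotone, and deleting $g$ from a best subset of $S+g$ loses at most $1$. For Theorem \ref{thm:goods} we may therefore assume that
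\begin{equation} \label{eq:cap}
v_i=\hat v_i \qquad\mbox{and}\qquad f_{i,t}=0 \mbox{ for } t>U_i.
\end{equation}

The items are allocated in rounds. Let $R_t$ be the set of items that remain at the start of round $t$, so $R_1=M$. Let $N_t=\{i: U_i\ge t\}$. As long as $R_t\neq\emptyset$, round $t$ has three steps.
\begin{enumerate}
\item Give the pair $(i,g)\in N_t\times R_t$ the weight $f_{i,t}(g)$. Among matchings of size $\min\{|N_t|,|R_t|\}$, find one of maximum weight.
\item While some matched agent ranks an unmatched item of $R_t$ above her own, move her to that item.
\item Give each matched agent her item, and let $R_{t+1}$ be the set of unmatched items.
\end{enumerate}
By (\ref{eq:def}), a move in step 2 does not lower the weight, so the matching remains optimal. Each move raises the rank of one agent's item, so a round has at most $nm$ moves.

A round either exhausts the items or gives an item to every agent of $N_t$. Since $\sum_t|N_t|=\sum_i U_i\ge m$, the items run out in some round $T\le m$. Let $A_i$ be the final bundle of agent $i$ and let $\ell_i=|A_i|$. The sets $N_t$ are decreasing, so agent $i$ receives her items in rounds $1,\ldots,\ell_i$, and $\ell_i\le U_i$. Let $g_{i,t}$ be the item she receives in round $t$. For $t>\ell_i$ we write $g_{i,t}=\bot$, and we set $f_{j,t}(\bot)=0$ for all $j$.

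\begin{observation} \label{obs:sorted}
By step 2, for $t\le\ell_i$ agent $i$ ranks $g_{i,t}$ above every item of $R_{t+1}$. Hence she receives her items in decreasing order of rank, and
\begin{equation} \label{eq:own}
v_i(A_i)=\sum_{t=1}^T f_{i,t}(g_{i,t}).
\end{equation}
By Observation \ref{obs:marginal}, the weight of $(i,g)$ in round $t$ is the marginal value of $g$ given the items that $i$ already holds. Value queries therefore suffice to run the procedure.
\end{observation}

Next we charge agent $i$ an amount $q_{i,t}$ in round $t$. Her utility in that round, and her total charge, are
\[ u_{i,t}=f_{i,t}(g_{i,t})-q_{i,t}, \qquad P_i=\sum_{t=1}^T q_{i,t}. \]
We call the charges {\em supporting} if, for all agents $i$ and $j$,
\begin{align}
u_{i,t}&\ \ge\ f_{i,t}(g_{j,t})-q_{j,t} && \mbox{for } t\le T, \label{eq:sold}\\
u_{i,t}&\ \ge\ f_{i,t}(g) && \mbox{for } t<T \mbox{ and } g\in R_{t+1}, \label{eq:unsold}\\
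q_{j,t}&\ \ge\ 0 && \mbox{for } t<T. \label{eq:nonneg}
\end{align}
Condition (\ref{eq:sold}) says that there is no envy within a round. Condition (\ref{eq:unsold}) says that no agent would rather have an unsold item for free.

By Observation \ref{obs:convert}, it is enough to find charges that satisfy (\ref{eq:goal}) and have totals in $[0,1]$. We begin with (\ref{eq:goal}).

\begin{lemma} \label{lem:noenvy}
If the charges are supporting, then $v_i(A_i)-P_i\ge v_i(A_j)-P_j$ for all $i,j$.
\end{lemma}
\begin{proof}
Fix $i$ and $j$, and sort $A_j$ by the ranking of agent $i$. We claim that
\begin{equation} \label{eq:position}
f_{i,t}(A_j[t])\ \le\ u_{i,t}+q_{j,t} \qquad \mbox{for } 1\le t\le \ell_j.
\end{equation}
Agent $j$ receives only $t-1$ items before round $t$. So at least one of the $t$ items $A_j[1],\ldots,A_j[t]$ is $g_{j,s}$ for some $s\ge t$. This item is ranked at least as high as $A_j[t]$, and hence
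\[ f_{i,t}(A_j[t])\le f_{i,t}(g_{j,s}). \]
If $s=t$, the claim follows from (\ref{eq:sold}). If $s>t$, then $t<T$ and $g_{j,s}\in R_{t+1}$, and the claim follows from (\ref{eq:unsold}) and (\ref{eq:nonneg}).

For $\ell_j<t\le T$ we have $g_{j,t}=\bot$, so (\ref{eq:sold}) gives $0\le u_{i,t}+q_{j,t}$. Adding these inequalities to (\ref{eq:position}) and using (\ref{eq:own}), we obtain
\[ v_i(A_j)=\sum_{t=1}^{\ell_j} f_{i,t}(A_j[t])\ \le\ \sum_{t=1}^T(u_{i,t}+q_{j,t})\ =\ v_i(A_i)-P_i+P_j. \qedhere \]
\end{proof}

To bound the charges, we let an agent imagine that in each round she had taken the item that she gets one round later. This shifts her whole list of items by one position, and so changes her bundle only at the two ends.

\begin{lemma} \label{lem:shift}
Suppose that the charges are supporting. Let $0\le k\le\min\{\ell_i,T-1\}$, let $h_t=g_{i,t}$ for $t\le k$, and let $h_{k+1}$ be any item of $R_{k+1}$. Then
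\[ \sum_{t=1}^k q_{i,t}\ \le\ \sum_{t=1}^k \big(f_{i,t}(h_t)-f_{i,t}(h_{t+1})\big)\ =\ v_i(\{h_1,\ldots,h_k\})-v_i(\{h_2,\ldots,h_{k+1}\}). \]
\end{lemma}
\begin{proof}
For $t\le k$ we have $h_{t+1}\in R_{t+1}$. So (\ref{eq:unsold}) gives $f_{i,t}(h_t)-q_{i,t}\ge f_{i,t}(h_{t+1})$, and summing proves the inequality. By Observation \ref{obs:sorted}, $h_1\succ_i h_2\succ_i\cdots\succ_i h_{k+1}$. Thus $h_t$ is the $t$-th item of $\{h_1,\ldots,h_k\}$, and $h_{t+1}$ is the $t$-th item of $\{h_2,\ldots,h_{k+1}\}$. The equality now follows from (\ref{eq:def}). For $k=0$, both sets and all sums are empty.
\end{proof}

It remains to produce the charges. From here on we use the hypotheses of Theorem \ref{thm:goods} and assumption (\ref{eq:cap}).

\begin{lemma} \label{lem:exist}
There are supporting charges such that $q_{i,t}\ge 0$ and $u_{i,t}\ge 0$ for all $i$ and $t$, and $q_{i,t}=0$ for $t>\ell_i$.
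\end{lemma}
\begin{proof}
Fix a round $t$. Consider all $n$ agents, and take as objects the items of $R_t$ together with $n+1$ {\em blanks}. Agent $i$ has weight $f_{i,t}(g)$ for item $g$ and weight zero for a blank. Extend the matching of round $t$ by giving a blank to each agent who received no item.

This assignment has maximum weight. Indeed, by (\ref{eq:cap}) the agents outside $N_t$ have weight zero for every object. So any assignment has the weight of some matching between $N_t$ and $R_t$. As the weights are nonnegative, that matching can be extended to size $\min\{|N_t|,|R_t|\}$ without loss.

Take the prices of Theorem \ref{thm:prices}, and let $q_{i,t}\ge 0$ be the price of the object assigned to $i$. Then (\ref{eq:sold}) and (\ref{eq:nonneg}) hold. The items of $R_{t+1}$ are unassigned and have price zero, which gives (\ref{eq:unsold}). Some blank is also unassigned, so $u_{i,t}\ge 0$. Finally, if $i$ holds a blank then $u_{i,t}=-q_{i,t}$, so $q_{i,t}=0$.
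\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:goods}]
The allocation is feasible. Take the charges of Lemma \ref{lem:exist}. They satisfy (\ref{eq:goal}) by Lemma \ref{lem:noenvy}, and $P_i\ge 0$ for all $i$.

If $A_i=\emptyset$ then $P_i=0$. Otherwise let $\ell=\ell_i$. Since $u_{i,\ell}\ge 0$,
\[ q_{i,\ell}\ \le\ f_{i,\ell}(g_{i,\ell})\ =\ v_i(A_i)-v_i(A_i-g_{i,\ell}). \]
Lemma \ref{lem:shift}, with $k=\ell-1$ and $h_{k+1}=g_{i,\ell}$, gives
\[ \sum_{t<\ell} q_{i,t}\ \le\ v_i(A_i-g_{i,\ell})-v_i(A_i-g_{i,1}). \]
Agent $i$ is charged nothing after round $\ell$. Adding the two inequalities, we obtain
\[ P_i\ \le\ v_i(A_i)-v_i(A_i-g_{i,1})\ \le\ 1. \]
Observation \ref{obs:convert} now gives the subsidies.

For EF1, fix $i$ and $j$ with $A_j\ne\emptyset$. Let $B=A_j-g_{j,1}$, sorted by the ranking of $i$, and let $t\le|B|$. Only $t-1$ items of $B$ were received in rounds $2,\ldots,t$. So one of $B[1],\ldots,B[t]$ lies in $R_{t+1}$, and (\ref{eq:unsold}) gives $f_{i,t}(B[t])\le u_{i,t}$. Since every $u_{i,t}$ is nonnegative,
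\[ v_i(B)\ \le\ \sum_{t=1}^T u_{i,t}\ =\ v_i(A_i)-P_i\ \le\ v_i(A_i). \]

There are at most $m$ rounds. Each solves one assignment problem and makes at most $nm$ moves, so the running time is polynomial.
\end{proof}

\begin{corollary} \label{cor:cap}
Let the agents have additive valuations with item values in $[0,1]$, and arbitrary capacities with $\sum_i U_i\ge m$. Then some feasible allocation is EF1 and is envy free with a subsidy of at most one dollar per agent.
\end{corollary}

The example of a single good shows that neither the bound of $1$ nor the bound of $n-1$ can be lowered.

\section{Chores} \label{sec:chores}

In this section and the next there are no capacities. Thus $N_t=N$ in every round, and $T=\lceil m/n\rceil$. The weights may now be negative, so we need a substitute for Lemma \ref{lem:exist}.

\begin{lemma} \label{lem:exist2}
Without capacities, supporting charges exist for any rank-separable valuations. They remain supporting if the same constant is added to all the charges of round $T$.
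\end{lemma}
\begin{proof}
For $t<T$, the matching of round $t$ is a maximum weight assignment of items of $R_t$ to all $n$ agents. Charging the prices of Theorem \ref{thm:prices} gives (\ref{eq:sold}), (\ref{eq:unsold}) and (\ref{eq:nonneg}) for this round.

For $t=T$, add $n-|R_T|$ blanks of weight zero. An assignment of these $n$ objects has the same weight as the matching of size $|R_T|$ that it contains. So the matching of round $T$, extended by the blanks, has maximum weight, and Theorem \ref{thm:prices} gives (\ref{eq:sold}). This is the only condition on round $T$, and a common shift of the charges preserves it.
\end{proof}

For chores we write $c_i=-v_i$ for the cost function of agent $i$. We assume that $c_i$ is rank-separable, so the ranking now runs from the most burdensome chore to the least. Examples are the cost of the worst chore in a bundle, the sum of the $k$ worst, and any other ordered weighted sum.

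\begin{theorem} \label{thm:chores}
Suppose that every agent has a rank-separable cost function with marginal costs in $[0,1]$. Then there is an allocation that is envy free with subsidies of at most $1$ per agent and at most $n-1$ in total. It can be computed in polynomial time.
\end{theorem}
\begin{proof}
Write $c_i(S)=\sum_s f_{i,s}(S[s])$. The functions $f_{i,s}$ are nonnegative by Observation \ref{obs:marginal}. As in the additive case \cite{LMS}, we add dummy chores until the number of chores is $nT$. The dummies go at the bottom of every ranking, and every $f_{i,s}$ is zero on them. (The functions with index above the original $m$ are set to zero.) This preserves (\ref{eq:def}), and dummies never affect the cost of a bundle. So we may assume that $m=nT$.

When discussing agent $i$, we name the chores $1,\ldots,m$ from her most burdensome to her least. The $s$-th chore of any bundle is then at least $s$, so the values $f_{i,s}(r)$ with $r<s$ play no part in $c_i$. We redefine them so that
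\begin{equation} \label{eq:flat}
f_{i,s}(r)=f_{i,s}(\max\{r,s\}) \qquad\mbox{for all } r \mbox{ and } s.
\end{equation}
This also preserves (\ref{eq:def}). For $r\ge s$ we have $f_{i,s}(r)=c_i(r\mid\{1,\ldots,s-1\})$, so all these numbers can be found by value queries.

Now reverse the ranking of each agent, and set
\[ F_{i,t}=-f_{i,T+1-t} \mbox{ for } t\le T, \qquad F_{i,t}=0 \mbox{ for } t>T. \]
Each $F_{i,t}$ respects the reversed ranking. These functions define a rank-separable valuation that agrees with $-c_i$ on all bundles of exactly $T$ chores. Run the procedure of Section \ref{sec:goods} on these valuations. Every agent receives exactly $T$ chores.

Take the charges of Lemma \ref{lem:exist2}, shifted so that the smallest charge of round $T$ is zero. Let $z$ be a chore whose recipient is charged zero in round $T$. All charges are nonnegative, and Lemma \ref{lem:noenvy} gives (\ref{eq:goal}) for $v_i=-c_i$. It remains to show that $P_i\le 1$.

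Fix an agent $i$ and drop her index from $c$, $f$ and $F$. Let her bundle be $A=\{a_1<a_2<\cdots<a_T\}$. By Observation \ref{obs:sorted} she receives $h_t=a_{T+1-t}$ in round $t$. Condition (\ref{eq:sold}) gives $q_{i,T}\le F_T(h_T)-F_T(z)$. Combining this with Lemma \ref{lem:shift} for $k=T-1$, we obtain
\begin{eqnarray*}
P_i &\le& \sum_{t=1}^{T}F_t(h_t)-\sum_{t=1}^{T-1}F_t(h_{t+1})-F_T(z)\\
&=& -c(A)+\sum_{s=2}^{T}f_s(a_{s-1})+f_1(z).
\end{eqnarray*}

Let $a_0=0$, and let $b_s=\max\{s,a_{s-1}\}$ for $1\le s\le T$. Then $b_1<\cdots<b_T$. We have $f_1(z)\le f_1(1)=f_1(b_1)$. For $s\ge2$ we have $f_s(a_{s-1})=f_s(b_s)$ by (\ref{eq:flat}). With $B=\{b_1,\ldots,b_T\}$, this shows that
\[ P_i\ \le\ c(B)-c(A). \]

Suppose that $b_s\notin A$. Then $b_s=s>a_{s-1}$, which forces $\{1,\ldots,s-1\}\subseteq A$. So $b_s$ is the smallest chore outside $A$. Hence $B$ has at most one chore outside $A$, and
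\[ P_i\ \le\ c(A\cup B)-c(A)\ \le\ 1. \]
Observation \ref{obs:convert} completes the proof.
\end{proof}

Both bounds are tight. With $n-1$ chores of additive cost one for everybody, some agent gets no chore, and every other agent must be paid at least a dollar for each of hers.

\section{Marginal values of either sign} \label{sec:signs}

We now drop monotonicity. An item may help one agent and hurt another. It may also help an agent when her bundle is small and hurt her when it is large.

\begin{theorem} \label{thm:signs}
Suppose that every agent has a rank-separable valuation with marginal values in $[-1,1]$. Then there is an allocation, with bundle sizes differing by at most one, that is envy free with a subsidy of at most $3$ per agent. If $n$ divides $m$, the bound is $2$. The outcome can be computed in polynomial time.
\end{theorem}
\begin{proof}
Run the procedure of Section \ref{sec:goods} and take the charges of Lemma \ref{lem:exist2}. Every bundle has $T-1$ or $T$ items. By Lemma \ref{lem:noenvy} and Observation \ref{obs:convert}, we need only bound the range of the totals $P_i$.

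We use two facts. First, by Observation \ref{obs:sorted}, $f_{i,T}(g)$ is a marginal value for every agent $i$ and every $g\in R_T$, so
\begin{equation} \label{eq:last}
f_{i,T}(g)\ge -1 \qquad\mbox{for } g\in R_T.
\end{equation}
Second, if agent $i$ receives $T$ items, then Lemma \ref{lem:shift} with $k=T-1$ and $h_T=g_{i,T}$ gives
\begin{equation} \label{eq:full}
\sum_{t<T}q_{i,t}+f_{i,T}(g_{i,T})\ \le\ v_i(A_i)-v_i(A_i-g_{i,1})\ \le\ 1.
\end{equation}

\medskip\noindent
{\bf Case 1: $n$ divides $m$.}
Shift the charges of round $T$ so that the smallest is zero, and let $z$ be an item whose recipient is charged zero. Then $P_i\ge 0$ for all $i$. By (\ref{eq:sold}) and (\ref{eq:last}),
\[ q_{i,T}\ \le\ f_{i,T}(g_{i,T})-f_{i,T}(z)\ \le\ f_{i,T}(g_{i,T})+1. \]
With (\ref{eq:full}) this gives $P_i\le 2$. All totals lie in $[0,2]$.

\medskip\noindent
{\bf Case 2: $n$ does not divide $m$.}
Some agent $b$ receives nothing in round $T$. By (\ref{eq:sold}), all such agents have the same charge in that round. Shift the charges of round $T$ so that this common charge is zero.

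If agent $i$ receives nothing in round $T$, then $P_i\ge 0$. Lemma \ref{lem:shift}, with $k=T-1$ and any $h_T\in R_T$, bounds $P_i$ by the difference in value between two bundles that differ by at most one exchange. So $P_i\le 2$.

If agent $i$ receives an item in round $T$, we apply (\ref{eq:sold}) in both directions between $i$ and $b$:
\[ f_{b,T}(g_{i,T})\ \le\ q_{i,T}\ \le\ f_{i,T}(g_{i,T}). \]
The left inequality, with (\ref{eq:nonneg}) and (\ref{eq:last}), gives $P_i\ge -1$. The right inequality, with (\ref{eq:full}), gives $P_i\le 1$. All totals lie in $[-1,2]$.
\end{proof}

\section{Several categories of goods} \label{sec:limit}

Suppose that the goods fall into $K$ categories, common to all agents. Let each valuation be a sum, over the categories, of rank-separable valuations with marginal values in $[0,1]$. We may apply Theorem \ref{thm:goods} to each category and add up the subsidies. This gives $K$ dollars per agent, even with a separate capacity for every agent and category.

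Could one instead run iterated matching on the marginal values of all the goods at once, and keep the bound of one dollar? The following example shows that one cannot.

There are two agents and $4k$ goods $a_s,b_s,c_s,d_s$, for $1\le s\le k$. Agent 1 has unit demand within each pair $\{a_s,b_s\}$, with value $1$ for $a_s$ and $0.9$ for $b_s$. Otherwise she is additive, with value $0.6$ for each $c_s$ and $0.1$ for each $d_s$. Her valuation is a sum of unit-demand valuations on disjoint sets, so it is gross substitutes. Agent 2 is additive, with value $1$ for each $c_s$, value $0.5$ for each $b_s$, and value zero for the rest.

In each of the first $k$ rounds, agent 1 receives some $a_s$ and agent 2 receives some $c_s$. After that, every $b_s$ has marginal value zero for agent 1. So in each of the last $k$ rounds, agent 1 receives some $d_s$ and agent 2 receives some $b_s$. In the end $v_1(A_1)=1.1k$ and $v_1(A_2)=1.5k$, so agent 1 would need a subsidy of at least $0.4k$.

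The example rules out this algorithm only. It is not a lower bound on the subsidy that the instance requires.

\section{Conclusion and open problems}

We have shown that one dollar per agent removes all envy for rank-separable goods, with or without capacities, and for rank-separable chores. Several questions remain.
\begin{enumerate}
\item Does one dollar, or any constant, suffice for all monotone valuations? Natural next cases are:
\begin{enumerate}
\item budget-additive valuations, which respect a ranking but do not separate over positions;
\item sums of rank-separable valuations over arbitrarily many categories.
\end{enumerate}
\item With hard capacities for every agent and category, is there a bound on the subsidy that does not depend on the number of categories?
\item Can the constant $3$ in Theorem \ref{thm:signs} be lowered to $1$, as it can for additive valuations \cite{LMS}?
\end{enumerate}

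\end{document}
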